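\documentclass{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{Local Growth of the Quadratic Planar Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Penrose showed in 1989 that his tilings cannot be entirely assembled by a local procedure without risk of error.
Fernique and Galanov nevertheless conjectured that, for planar tilings with local rules, adding only locally forced vertices to a large seed builds an arbitrarily large proportion of the tiling.
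We prove this for all the non-periodic octagonal tilings with local rules, for the Penrose tilings and for the three-dimensional icosahedral tilings.
These are instances of a criterion, valid in any dimension, which reads on the cross-ratios of a quadratic slope.
We also show that no non-periodic $N$-fold tiling grows in this way, except for $N=10$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The standard geometric models of quasicrystals are the {\em planar tilings}, obtained by digitizing a $d$-dimensional plane of $\R^n$ called the {\em slope}.
They include the octagonal tilings ($d=2$, $n=4$), the Penrose tilings ($d=2$, $n=5$) and the icosahedral tilings ($d=3$, $n=6$).
Some slopes admit {\em local rules}: the patterns of a fixed size are enough to determine them.
This accounts for the fact that short-range forces can maintain a non-periodic order, and it has been much studied \cite{periodicities,BF,octagonal,patterns,burkov,katz,levitov,socolar}.\\

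Local rules, however, do not say how this order comes about.
A quasicrystal is built atom after atom, and a patch which obeys the rules may well have no extension to a tiling.
Penrose \cite{penrose} proved that such misleading patches exist at every scale for his tilings, and Dworkin and Shieh \cite{DS} showed that the phenomenon is general.
Two ways around it were proposed for the Penrose tilings by Onoda, Steinhardt, DiVincenzo and Socolar \cite{OSDS} (see also \cite{socolar2}).
One either inspects the whole boundary of the patch before each free choice, which is not local, or starts from a seed with a special defect.
Hann, Socolar and Steinhardt \cite{HSS} gave evidence that defective seeds also work for the icosahedral tilings.\\

Fernique and Galanov \cite{FG,galanov} considered a procedure which needs neither choice nor defect.
One starts from a finite piece of a tiling, and a vertex is added whenever it is forced by those already present within a fixed distance.
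Some vertices are never added, since the seed does not determine them, but the procedure may jump over the gaps they leave.
Their simulations, notably on octagonal tilings, led to the conjecture that if there are local rules, then the growth never stops and yields a proportion of the tiling which tends to $1$ with the size of the seed.
We say that the slope {\em grows} when this happens.
To our knowledge, this had not been proved for any non-periodic slope.

Our main result deals with {\em quadratic} slopes, that is, slopes generated by vectors with entries in a real quadratic field.
We call {\em short relation} a non-zero rational linear form which vanishes on the slope and involves at most $d+2$ coordinates.
The other terms are defined in Section~\ref{sec:settings}.

\begin{theorem}\label{th:main}
For a quadratic $d$-plane $E$ of $\R^n$ without short relation, the following are equivalent:
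\begin{enumerate}
\item $E$ grows;
\item $E$ admits weak local rules;
\item some cross-ratio of $E$ is irrational.
\end{enumerate}
In this case, the proportion of vertices missed from a seed of radius $R$ is $O(1/R)$.
\end{theorem}

\noindent For tilings of the plane, the slope need not be assumed to be quadratic:

\begin{theorem}\label{th:plane}
Let $E$ be a $2$-plane of $\R^n$ whose projections onto four coordinates contain no non-zero rational vector.
Then $E$ grows if and only if it is quadratic and has an irrational cross-ratio.
This holds whenever $E$ admits strong local rules.
For $n=4$, it holds if and only if $E$ admits weak local rules.
\end{theorem}

For $n=4$, the hypothesis only says that the tilings have no period, so that the conjecture is settled for octagonal tilings.
For the most symmetric tilings we get:

\begin{corollary}\label{cor:symmetric}
The slope of the icosahedral tilings grows.
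For $N\geq 8$ even, the slope of the $N$-fold tilings grows if and only if $N=10$ (the Penrose case).
\end{corollary}

Since the $14$-fold tilings admit weak local rules \cite{socolar}, such rules do not imply growth in general.
We do not classify the slopes excluded by the hypotheses of both theorems, in particular the non-quadratic ones in dimension $d\geq 3$.\\

The main tool is the notion of {\em coincidence}, introduced by B\'edaride and Fernique \cite{BF} to show that the $4p$-fold tilings have no weak local rules.
A coincidence is an unexpected intersection of translated faces of the window.
They proved that all the coincidences of a $4p$-fold slope survive a suitable rescaling of the coordinates, because the scaling factor lies outside a certain subfield.
We identify this subfield as the one generated by the cross-ratios, which gives the obstruction to growth.
We then use coincidences the other way round, as deduction rules: two known faces force a third one.
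That two crossing ``worms'' can force another is familiar in the physics literature \cite{socolar2,HSS}.
The difficulty is that errors accumulate along such deductions.
We show that an irrational cross-ratio yields a cycle of coincidences which multiplies errors by a number $\kappa$ and distances by its Galois conjugate $\bar\kappa$, with $|\kappa|<1<|\bar\kappa|$.
Precision is thus restored while information travels away from the seed.\\

Section~\ref{sec:settings} gathers the definitions.
Section~\ref{sec:obstructions} gives necessary conditions for growth.
In Section~\ref{sec:walls}, we locate in the tiling the vertices which carry information on a given face of the window.
Section~\ref{sec:coincidences} builds the chains of coincidences, and Section~\ref{sec:growth} derives the above results from them.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Settings}
\label{sec:settings}

Throughout, $E$ is a linear $d$-plane of $\R^n$ with $2\leq d\leq n-2$, and $\pi$ is the orthogonal projection onto $E$.
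The canonical basis is $e_1,\ldots,e_n$, and $B(x,r)$ is the closed Euclidean ball.
A subspace is {\em defined over} a field if it has a basis with entries in this field.
We refer to \cite{BG,patterns} for the basic facts on planar tilings.

\paragraph{Cross-ratio.}
The {\em Grassmann coordinates} $G_{i_1\cdots i_d}$ of $E$ are the $d\times d$ minors of a basis of $E$; they are antisymmetric in the indices.
As in \cite{BF}, all our slopes are {\em nondegenerate}: these minors are non-zero when the indices are distinct.
A {\em cross-ratio} of $E$ is a number
$$
\chi=\frac{G_{Sik}\,G_{Sjl}}{G_{Sil}\,G_{Sjk}},
$$
where $S$ is a list of $d-2$ distinct indices and $i,j,k,l$ are four other indices.
It does not change when the coordinates of $\R^n$ are rescaled.
By the Pl\"ucker relations, exchanging $j$ and $k$ turns $\chi$ into $1-\chi$.
More generally, permuting $i,j,k,l$ does not change the field $\Q(\chi)$.

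\paragraph{Planar tiling.}
A {\em tiling} is a face-to-face tiling of $E$ by translates of the parallelotopes spanned by $d$ of the vectors $\pi e_i$.
Replacing each edge $\pi e_i$ by $e_i$ {\em lifts} it to $\R^n$, and we identify a tiling with the set of the vertices of a lift, a subset of $\Z^n$.
The {\em tilings of slope $E$} are the sets
$$
T_\omega=\{v\in\Z^n~|~\omega+E \textrm{ meets } v+(0,1)^n\},
$$
where $\omega\in\R^n$ is nonsingular in the sense given below.
They are {\em repetitive}: each finite pattern of $T_\omega$ reappears in it with bounded gaps.

\paragraph{Window.}
For each set $I=\{i_0<\ldots<i_d\}$ of $d+1$ indices, the linear form
$$
\ell_I(x)=\sum_{k=0}^d(-1)^kG_{I\setminus i_k}\,x_{i_k}
$$
vanishes on $E$.
We call $I$ the {\em support} of $\pm\ell_I$ and denote by $\LL$ the set of all these forms, with both signs.
They are the normals to the facets of the {\em window}, that is, of the image of $[0,1]^n$ in $\R^n/E$.
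For $\ell\in\LL$, let $M_\ell=\ell(\Z^n)$, and let $\ell^+(v)\in M_\ell$ be the maximum of $\ell$ on $v+[0,1]^n$.
Then
\begin{equation}\label{eq:window}
v\in T_\omega\quad\Longleftrightarrow\quad \ell(\omega)<\ell^+(v)\ \textrm{ for all }\ell\in\LL.
\end{equation}
The point $\omega$ is {\em nonsingular} if $\ell(\omega)\notin M_\ell$ for all $\ell\in\LL$.
If $J$ is a set of $d+2$ indices, the forms $\ell_I$ with $I\subset J$ are pairwise non-proportional and span a space of dimension two.
For $d=2$, a non-trivial integer relation between the three coefficients of $\ell_I$ is called a {\em subperiod} \cite{periodicities}.

\paragraph{Local rule.}
The {\em $r$-patterns} of a tiling $T$ are the sets $T\cap B(v,r)$, $v\in T$, up to translation.
The {\em $r$-atlas} of $E$ is the finite set of the $r$-patterns of all the tilings of slope $E$.
The slope $E$ admits {\em weak local rules} if, for some $r$ and $t$, each tiling whose $r$-patterns are in this atlas lies in a translate of $E+[0,t]^n$.
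The rules are {\em strong} if one can take $t=1$.

\paragraph{Growth.}
Let $S$ be a subset of a tiling $T$ of slope $E$.
A point $v\in\Z^n$ is {\em $r$-forced} by $S$ if $S\cap B(v,r)$ is not empty and every tiling of slope $E$ which contains $S\cap B(v,r)$ also contains $v$.
This can be read in the $2r$-atlas.
Let $\Omega_r(S)$ be the set obtained from $S$ by repeatedly adding the $r$-forced points.
It is included in $T$ and does not depend on the order of the additions.

\begin{definition}
The slope $E$ {\em grows} if there is $r$ with the following property.
For each $\varepsilon>0$, there is $R$ such that, for any tiling $T$ of slope $E$ and any {\em seed} $S=T\cap B(v,R)$ with $v\in T$, the set $\Omega_r(S)$ contains a proportion at least $1-\varepsilon$ of the vertices of $T$ in every large enough ball centered on $T$.
\end{definition}

Note that $r$ does not depend on $\varepsilon$.
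If $E$ lies in no rational hyperplane, then all the tilings of slope $E$ have the same patterns and $\pi$ is one-to-one on $\Z^n$.
It then makes no difference whether the procedure is run on the lift or on the tiling itself.
This covers the icosahedral slope and the octagonal slopes which grow by Theorem~\ref{th:plane}.
We come back to the Penrose tilings at the end of the paper.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cross-ratios and subperiods}
\label{sec:obstructions}

The growth cannot tell apart two tilings which have the same small patterns:

\begin{lemma}\label{lem:sound}
Let $S$ be a subset of a tiling of slope $E$.
If a tiling $T'$ contains $S$ and has all its $2r$-patterns in the atlas of $E$, then it contains $\Omega_r(S)$.
\end{lemma}

\begin{proof}
By induction, it suffices to consider a point $v$ which is $r$-forced by $S$.
Pick $u\in S\cap B(v,r)$.
On $B(u,2r)$, the tiling $T'$ agrees with a tiling of slope $E$.
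The latter contains $S\cap B(v,r)$, hence $v$.
\end{proof}

\begin{proposition}\label{prop:rules}
A slope which grows admits weak local rules.
\end{proposition}

\begin{proof}
Take $r$ and $R$ as in the definition, for $\varepsilon=\frac12$.
A tiling $T'$ whose patterns of radius $\max(R,2r)$ are in the atlas contains a seed $S$ of radius $R$, hence $\Omega_r(S)$.
The projection of this set is relatively dense in $E$, with a uniform constant since there are finitely many seeds up to translation.
Each vertex of $T'$ is thus joined to $\Omega_r(S)$ by a bounded number of edges.
As $\Omega_r(S)$ lies in a translate of $E+[0,1]^n$, the result follows.
\end{proof}

The next proposition is the general form of the argument of \cite{BF}.
The linear forms which vanish at $s$ in its proof play the role of the coincidences.

\begin{proposition}\label{prop:deformation}
Let $F$ be the field generated by the cross-ratios of $E$.
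If $E$ is not defined over $F$, then it does not admit weak local rules, and $\Omega_r(S)$ has density zero for any $r$ and any finite $S$.
\end{proposition}

\begin{proof}
Write $tx$ for the entrywise product of two vectors.
The plane $E$ has equations $x_j=\sum_{i\leq d}a_{ji}x_i$ for $j>d$, with non-zero $a_{ji}$'s.
Rescale the coordinates so that the first row and the first column of this matrix have entries $\pm 1$.
The other entries become $\pm a_{ji}a_{d+1,1}/(a_{j1}a_{d+1,i})$, which are cross-ratios up to sign.
There are thus a plane $E_0$ defined over $F$ and a positive vector $s$ such that $E=E_s$, where
$$
E_t=\{x\in\R^n~|~tx\in E_0\}\qquad\textrm{for positive }t\in\R^n.
$$
The signs of the Grassmann coordinates of $E_t$ do not depend on $t$, so that all these slopes yield tilings by the same tiles.
Let $U$ be the smallest subspace defined over $F$ which contains $s$.
We take $t\in U\cap F^n$ close to $s$.
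Then $E_t$ is defined over $F$, hence differs from $E$.

We claim that, for a given radius, $E_t$ and $E$ have the same atlas if $t$ is close enough to $s$.
Put $y=t\omega$.
The inequalities (\ref{eq:window}) for $E_t$ read $\ell(y)<\ell(tz)$, where $\ell$ is one of the forms of $E_0$ and $z$ is a corner of $v+[0,1]^n$ which does not depend on $t$.
A pattern is in the atlas of $E_t$ if and only if there is $y$ such that its vertices satisfy all these inequalities, while each other integer point of the ball strictly violates one of them (these conditions are open, so nonsingularity is no constraint).
This is a finite disjunction of systems of strict linear inequalities in $(y,t)$, with coefficients in $F$.
By Fourier--Motzkin elimination of $y$, the answer depends only on the signs of finitely many linear forms in $t$ with coefficients in $F$.
Those which vanish at $s$ vanish on $U$, and the others keep their sign near $s$.
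This proves the claim, and $E$ has no weak local rules.

Last, let $S$ be a finite subset of a tiling $T$ of slope $E$.
For $t$ close to $s$, it also lies in a tiling $T'$ of slope $E_t$.
Lemma~\ref{lem:sound} gives $\Omega_r(S)\subset T\cap T'$, and this set stays within bounded distance of the proper subspace $E\cap E_t$ of $E$.
\end{proof}

A second obstruction comes from isolated flips.
The statement about strong local rules is due to Levitov \cite{levitov}.

\begin{proposition}\label{prop:subperiods}
If a $2$-plane grows or admits strong local rules, then each form $\ell_I$ has a subperiod.
\end{proposition}

\begin{proof}
Assume that $\ell=\ell_I$ has none, and fix $r$, which we may take large.
Choose $\omega_0$ whose entries are $0$ in $I$ and belong to $(0,1)$ elsewhere, such that $\ell'(\omega_0)\notin M_{\ell'}$ for all $\ell'\in\LL\setminus\{\pm\ell\}$.
This is possible because each such $\ell'$ involves a coordinate outside $I$.
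Suppose that $\omega_0+E$ meets a unit cube of $\Z^n$ but not its interior.
It then meets it in a face where $\ell$ or $-\ell$ is maximal.
On this face, the entries in $I$ are integers annihilated by $\ell$, hence zero, and the meeting point is $\omega_0$.
There are thus exactly two such cubes, based at points $v$ and $v'$ with $\ell^+(v)=0$ and $(-\ell)^+(v')=0$.

Take nonsingular $\omega$ and $\omega'$ close to $\omega_0$ with $\ell(\omega)<0<\ell(\omega')$.
In $B(v,4r)$, the tiling $T_{\omega'}$ is obtained from $T_\omega$ by a {\em flip} which replaces $v$ by $v'$.
Hence $v$ is not $r$-forced by $T_\omega\setminus\{v\}$.
By repetitivity, the pattern around $v$ reappears around $v+z$ for a set of vectors $z$ of positive density.
None of these vertices is ever added to a seed which does not already contain it, so $E$ does not grow.

Now take two such vectors $z$ and $z'$, far apart.
Their entries in $I$ differ, so we can assume $\ell(z)<\ell(z')$.
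Perform the flip at $v+z'$ only.
The $r$-patterns of the resulting tiling are in the atlas.
But no translate of $E$ meets both the cube at $v+z$, where $\ell\leq\ell(z)$, and the cube at $v'+z'$, where $\ell\geq\ell(z')$.
There are thus no strong local rules.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walls of the window}
\label{sec:walls}

From here to the end of the proof of Proposition~\ref{prop:growth}, the slope $E$ is defined over a real quadratic field $K$ and has no short relation.
We take its Grassmann coordinates in $K$.
A bar denotes the Galois conjugation, which acts on the coefficients of linear forms.
We fix a tiling $T=T_\omega$ with a vertex at the origin, so that $\omega$ can be chosen in $[0,1]^n$.
All the constants depend only on $E$.

\begin{lemma}\label{lem:independent}
If $I\neq I'$ lie in a same set of $d+2$ indices, then the restrictions of $\bar\ell_I$ and $\bar\ell_{I'}$ to $E$ are linearly independent.
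In particular, for each $\ell\in\LL$, the form $\bar\ell$ does not vanish on $E$ and the group $M_\ell$ has rank two.
\end{lemma}

\begin{proof}
Otherwise, some non-zero form $\psi=a\bar\ell_I+b\bar\ell_{I'}$ with $a,b\in K$ vanishes on $E$.
So does $\bar\psi=\bar a\ell_I+\bar b\ell_{I'}$.
Then $c\psi+\bar c\bar\psi$ is a short relation for a suitable $c\in K$.
If $M_\ell$ had rank one, $\bar\ell$ would be proportional to $\ell$ and would vanish on $E$.
\end{proof}

\noindent We shall also use a classical property of quadratic fields.

\begin{lemma}\label{lem:box}
Let $\Lambda$ be a subgroup of $K$ isomorphic to $\Z^2$.
There is $A>0$ such that, for any coset of $\Lambda$ in $K$ and any intervals $\Delta$ and $\Delta'$, the number of elements $m$ of this coset with $m\in\Delta$ and $\bar m\in\Delta'$ is at most $A(1+|\Delta||\Delta'|)$, and is non-zero if $|\Delta||\Delta'|\geq A$.
\end{lemma}

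\begin{proof}
The pairs $(m,\bar m)$ with $m\in\Lambda$ form a lattice of $\R^2$, so both claims are clear when the ratio of the two lengths lies between two fixed positive bounds.
By Dirichlet's unit theorem, there is a unit $u>1$ with $u\Lambda=\Lambda$.
Since $|u\bar u|=1$, multiplying by a power of $u$ reduces the general case to this one.
\end{proof}

Each vertex gives, by (\ref{eq:window}), a list of inequalities on $\omega$.
We shall keep track of these inequalities rather than of the vertices themselves.

\begin{definition}
A {\em wall} is a pair $w=(\ell,m)$ with $\ell\in\LL$, $m\in M_\ell$ and $\ell(\omega)<m$.
Its {\em slack} and its {\em trace} are
$$
\delta(w)=m-\ell(\omega)
\qquad\textrm{and}\qquad
H(w)=\{x\in E~|~\bar\ell(x)=\bar m\}.
$$
The {\em walls of a vertex} $v\in T$ are the pairs $(\ell,\ell^+(v))$, $\ell\in\LL$.
\end{definition}

The trace is an affine hyperplane of $E$, whose distance to the origin is proportional to $|\bar m|$.
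If $w$ is a wall of $v$, then a corner $z$ of $v+[0,1]^n$ satisfies $\ell(z)=m$, hence $\bar\ell(z)=\bar m$.
Since $z$ is within bounded distance of $E$, the vertex $v$ is within bounded distance of $H(w)$.
The vertices which share a wall are thus spread along its trace; they form what is usually called a worm.
The following lemma shows that many of them are close to no other wall.

\begin{lemma}\label{lem:markers}
There are $\eta>0$ and $b>0$ such that:
\begin{enumerate}
\item each vertex is within distance $b$ of the traces of its walls;
\item if $\delta(w)\leq 2\eta$, then each point of $H(w)$ is within distance $b$ of a {\em marker} of $w$, that is, a vertex which has the wall $w$ and whose other walls have slack greater than $2\eta$;
\item for each $\ell\in\LL$, each point of $E$ is within distance $b$ of the trace of a wall $(\ell,m)$ with slack in $[\eta,2\eta]$.
\end{enumerate}
\end{lemma}

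\begin{proof}
The first point has just been proved.
Once $\eta$ is fixed, the third one follows from Lemma~\ref{lem:box}, up to increasing $b$.
Let us prove the second one.

Let $w=(\ell,m)$ and let $I$ be the support of $\ell$.
Choose $\omega_0$ with $\ell(\omega_0)=m$ and $|\omega-\omega_0|=O(\eta)$.
The projection onto the coordinates in $I$ is a bijection from $\omega_0+E$ onto the hyperplane $\ell=m$ of $\R^I$.
Since $m\in M_\ell$ and $M_\ell$ has rank two, the integer points of this hyperplane form a coset of a lattice of rank $d-1$.
Their preimages form a coset $X$ of
$$
\Gamma=\{x\in E~|~x_i\in\Z\textrm{ for all }i\in I\},
$$
which is a lattice of $E\cap\ker\bar\ell$.
As $\bar\ell=\bar m$ on $X$, each point of $H(w)$ is within bounded distance of $X$.

Let $j\notin I$.
We claim that $x_j$ takes an irrational value on $\Gamma$.
If not, there is a rational form $q$ in the coordinates of $I$ such that $x_j-q$ vanishes on $E\cap\ker\bar\ell$.
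Then $x_j-q-c\bar\ell$ vanishes on $E$ for some $c\in K$, and $x_j-q-c\bar\ell-\bar c\ell$ is a short relation.
This proves the claim.

By Weyl's theorem, $x_j$ is therefore equidistributed modulo $1$ on large boxes of $X$, uniformly in the box and in the coset.
In any box of some fixed size, the proportion of points such that $x_j$ is within $\frac1{4n}$ of an integer is thus less than $\frac1n$.
Hence, within bounded distance of any point of $H(w)$, there is $x\in X$ whose entries outside $I$ are all at distance at least $\frac1{4n}$ from $\Z$.

Define $v\in\Z^n$ by $v_i=x_i-1$ if $\ell(e_i)>0$ and $v_i=\lfloor x_i\rfloor$ otherwise.
The point $x$ lies on the face of $v+[0,1]^n$ where $\ell$ is maximal, so $\ell^+(v)=m$.
Any other $\ell'\in\LL$ is $-\ell$ or involves a coordinate outside $I$.
In both cases,
$$
\ell'^+(v)-\ell'(\omega_0)=\ell'^+(v)-\ell'(x)\geq c_0
$$
for a constant $c_0>0$ which does not depend on $\eta$.
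For $\eta$ small enough, we get $\ell'^+(v)-\ell'(\omega)>2\eta$.
By (\ref{eq:window}), $v$ is in $T$, and it is a marker of $w$.
\end{proof}

\noindent A wall is said to be {\em tight} if its slack is at most $2\eta$, and {\em loose} otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chains of coincidences}
\label{sec:coincidences}

We need only the coincidences of \cite{BF} which already occur in a projection onto $d+2$ coordinates, where the window is a polygon.
We state them in terms of walls.

\begin{definition}
A {\em move} from $I$ to $I'$ with {\em pivot} $I''$ is a triple of distinct sets of $d+1$ indices, all included in a same set of $d+2$ indices.
A {\em coincidence} along this move is a triple of walls $w=(\ell,m)$, $w'=(\ell',m')$ and $w''=(\ell'',m'')$, with supports $I$, $I'$ and $I''$, such that
$$
\ell=\alpha\ell'+\beta\ell''
\qquad\textrm{and}\qquad
m=\alpha m'+\beta m''
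$$
for some positive $\alpha,\beta\in K$.
We say that $w$ {\em splits} into $w'$ and $w''$.
\end{definition}

The inequality of $w$ is then a consequence of those of $w'$ and $w''$.
Note that $\ell$ and the move determine $\ell'$, $\ell''$, $\alpha$ and $\beta$, and that
\begin{equation}\label{eq:split}
\delta(w)=\alpha\,\delta(w')+\beta\,\delta(w''),
\qquad
\bar m=\bar\alpha\,\bar m'+\bar\beta\,\bar m''.
\end{equation}
Any two of the equations of the three traces imply the third one.
By Lemma~\ref{lem:independent}, the three traces thus have common points, which we call the {\em sites} of the coincidence.
Moreover, for any $x\in E$, there is a site $y$ with
\begin{equation}\label{eq:site}
|y-x|=O\left(|\bar m-\bar\ell(x)|+|\bar m''-\bar\ell''(x)|\right).
\end{equation}
Coincidences are abundant:

\begin{lemma}\label{lem:split}
There is $A>0$ with the following property.
Consider a wall $w$, a move from its support, and intervals $\Delta\subset(0,\delta(w)/\beta)$ and $\Delta'$ with $|\Delta||\Delta'|\geq A$.
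Then $w$ splits along this move with $\delta(w'')\in\Delta$ and $\bar m''\in\Delta'$.
\end{lemma}

\begin{proof}
Write $m=\ell(z)$ with $z\in\Z^n$.
The group $\Lambda=M_{\ell''}\cap\frac\alpha\beta M_{\ell'}$ has rank two.
Lemma~\ref{lem:box} yields $m''=\ell''(z)+\lambda$, with $\lambda\in\Lambda$, such that $m''-\ell''(\omega)\in\Delta$ and $\bar m''\in\Delta'$.
The number $m'=\ell'(z)-\frac\beta\alpha\lambda$ is in $M_{\ell'}$ and satisfies $m=\alpha m'+\beta m''$.
The inclusion $\Delta\subset(0,\delta(w)/\beta)$ ensures that both slacks are positive.
\end{proof}

The {\em multiplier} of a move is the number $\mu\in K^*$ such that $\ell_I-\mu\ell_{I'}$ is proportional to $\ell_{I''}$.
It is equal to $\pm\alpha$.
The multiplier of a path of consecutive moves is the product of their multipliers.
The next lemma is the only place where the irrationality of a cross-ratio is used.

\begin{lemma}\label{lem:cycle}
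If $E$ has an irrational cross-ratio, then for each $I$ there is a path from $I$ to itself whose multiplier $\kappa$ satisfies $|\kappa|\leq\frac14$ and $|\bar\kappa|\geq 2$.
\end{lemma}

\begin{proof}
Let $J=S\cup\{i,j,k,l\}$ be a set of $d+2$ indices.
By evaluating the forms on $e_k$, we see that the move from $J\setminus i$ to $J\setminus j$ with pivot $J\setminus k$ has multiplier $\pm G_{Sjl}/G_{Sil}$.
Likewise, the move back with pivot $J\setminus l$ has multiplier $\pm G_{Sik}/G_{Sjk}$.
Each cross-ratio is thus, up to sign, the multiplier of a closed path.
Any two supports are connected by moves, and reversing a move inverts its multiplier.
The multipliers of the paths from $I$ to itself therefore form a group which does not depend on $I$.
Up to sign, it contains an irrational cross-ratio $\chi$, as well as $1-\chi$.

Consider the two vectors
$$
p=(\log|\chi|,\log|1-\chi|)
\qquad\textrm{and}\qquad
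p'=(\log|\bar\chi|,\log|1-\bar\chi|).
$$
For any real $x\neq 0,1$, the largest of the numbers $1$, $|x|$ and $|1-x|$ is the sum of the two others.
In particular, $p$ and $p'$ are non-zero.
Assume that $p'=tp$ with $t>0$.
The same remark gives positive numbers such that $c_3=c_1+c_2$ and $c_3^t=c_1^t+c_2^t$, whence $t=1$.
Then $|\chi|=|\bar\chi|$ and $|1-\chi|=|1-\bar\chi|$, so $\chi=\bar\chi$, a contradiction.

The open cone of the vectors $a\in\R^2$ with $a\cdot p<0<a\cdot p'$ is thus not empty, and it contains an integer vector $(a_1,a_2)$.
A large enough power of $\chi^{a_1}(1-\chi)^{a_2}$ is, up to sign, the required multiplier.
\end{proof}

We now describe the walls which can be deduced from a seed of radius $R$ without leaving the ball of radius $D$.

\begin{definition}\label{def:derivable}
For $R\leq D$, the {\em $(R,D)$-derivable} walls are defined inductively as follows:
\begin{itemize}
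\item the loose walls and the walls whose trace meets $B(0,R)$ are derivable;
\item a wall which splits into two derivable walls, by a coincidence with a site in $B(0,D)$, is derivable.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:derivable}
Assume that $E$ has an irrational cross-ratio.
There are positive constants $C$, $\gamma$, $L$ and $R_0$ such that, for $R_0\leq R\leq D$:
\begin{enumerate}
\item any wall with slack at least $C/R$ whose trace meets $B(0,\gamma D)$ is $(R,D)$-derivable;
\item any wall with slack at least $\eta$ whose trace meets $B(0,D)$ is $(R,D+L)$-derivable.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf First point.}
Fix, for each $I$, a path given by Lemma~\ref{lem:cycle}.
Let $h>0$ be a parameter and let $w=(\ell,m)$ be a wall of slack $\delta$.
We follow the path attached to its support.
At each move, we use Lemma~\ref{lem:split} to split the current wall with a pivot wall $w''$ such that
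$$
0<\delta(w'')<h
\qquad\textrm{and}\qquad
|\bar m''|\leq A/h,
$$
and we go on with $w'$.
By (\ref{eq:split}), a move divides the slack by $\alpha$, up to an error $O(h)$, and divides $\bar m$ by $\bar\alpha$, up to an error $O(1/h)$.
Only finitely many moves are involved.
There is thus a constant $C_1\geq 1$ such that, if $\delta\geq C_1h$:
\begin{itemize}
\item the current slack is at least $\beta h$ at each move, so that Lemma~\ref{lem:split} applies;
\item the trace of each pivot wall meets $B(0,C_1/h)$;
\item each coincidence has a site of norm at most $C_1(|\bar m|+1/h)$, by (\ref{eq:site});
\item the last wall $(\pm\ell,m_1)$ has slack at least $4\delta-C_1h\geq 2\delta$, and it satisfies $|\bar m_1|\leq\frac12|\bar m|+C_1/h$.
\end{itemize}
We repeat this from the last wall.
The slack at least doubles at each round, so that we end with a loose wall.
The wall $(\pm\ell,m_k)$ reached after $k$ rounds satisfies $|\bar m_k|\leq|\bar m|+2C_1/h$.
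Each coincidence that we used thus has a site of norm at most $C_1|\bar m|+3C_1^2/h$.

Take $h=6C_1^2/R$ and $C=6C_1^3$.
Choose $\gamma$ such that $C_1|\bar m|\leq D/2$ whenever $H(w)$ meets $B(0,\gamma D)$.
Then all the pivot traces meet $B(0,R)$ and all the above sites are in $B(0,D)$.
Going back along the chain from its loose end shows that $w$ is $(R,D)$-derivable.\\

\noindent{\bf Second point.}
The above chain may leave the ball when the trace of $w$ is close to its boundary.
We therefore first move towards the origin, at the cost of a bounded factor on the slack.

Let $w$ have slack $\delta$, and let $x$ be the point of $H(w)$ closest to the origin.
Choose any move from the support of $w$, and split $w$ with
$$
\frac{\delta}{3\beta}\leq\delta(w'')\leq\frac{2\delta}{3\beta}
\qquad\textrm{and}\qquad
|\bar m''-\bar\ell''(x)|\leq\frac{3A\beta}{\delta}.
$$
By (\ref{eq:split}), both $w'$ and $w''$ have slack at least $c\delta$, for a constant $c\in(0,1)$.
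By (\ref{eq:site}), there is a site within distance $C_2/\delta$ of $x$, for a constant $C_2$.
The vector $x$ is orthogonal to $H(w)$, and by Lemma~\ref{lem:independent} the traces $H(w')$ and $H(w'')$ are not parallel to $H(w)$.
Their distances to the origin are thus at most $q|x|+C_2/\delta$, for a constant $q\in(0,1)$.

Fix $k$ with $q^k\leq\gamma/2$ and put $L=kC_2/(c^k\eta)$.
Start from a wall as in the statement, split it in this way, then split the two new walls, and so on for $k$ generations.
All the slacks are at least $c^k\eta$.
The traces of the $j$-th generation are within distance $q^jD+jL/k$ of the origin, and the sites are in $B(0,D+L)$.
Choose $R_0$ such that $C/R_0\leq c^k\eta$ and $L\leq\gamma R_0/2$.
The first point then applies to the $2^k$ walls of the last generation, and $w$ is $(R,D+L)$-derivable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth of quadratic tilings}
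\label{sec:growth}

It remains to check that the local procedure does carry out these deductions.
What matters is that $L$ depends neither on $R$ nor on $D$.

\begin{proposition}\label{prop:growth}
Assume that $E$ has an irrational cross-ratio.
Let $r\geq L+7b+1$, $R\geq\max(R_0,2b)$ and $S=T\cap B(0,R+b)$.
Then $\Omega_r(S)$ contains each vertex of $T$ whose walls all have slack at least $C/R$.
The other vertices form a proportion $O(1/R)$ of $T$ in any ball of radius at least $R$ centered on $T$.
\end{proposition}

\begin{proof}
Write $\Omega=\Omega_r(S)$.
A wall $(\ell,m)$ is said to be {\em known at} a vertex $v$ if $\ell(\omega')<m$ for every tiling $T_{\omega'}$ which contains $\Omega\cap B(v,r)$.
This is the case if it is a wall of a vertex of $\Omega\cap B(v,r)$.
By (\ref{eq:window}), if all the walls of $v$ are known at $v$, then $v\in\Omega$.

Call a vertex {\em deep} if all its walls have slack at least $\eta$.
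We show that, for any $D\geq R$, the deep vertices of $B(0,D)$ are in $\Omega$.
This holds for $D=R$.
We assume it for some $D$, put $D'=D+1+b+L$, and prove it for $D+1$ in three steps.\\

\noindent{\bf Step 1.}
{\em Each loose wall is known at each vertex $v$ of $B(0,D'+b)$.}
Let $(\ell,m)$ be loose.
Since $v$ is within distance $b$ of $E$, there is $x\in E$ with $|x|\leq D-2b$ and $|x-v|\leq L+5b+1$.
Lemma~\ref{lem:markers} provides a wall $(\ell,m_0)$ with slack in $[\eta,2\eta]$ and a marker $u$ of this wall within distance $2b$ of $x$.
The vertex $u$ is deep and lies in $B(0,D)$, so $u\in\Omega\cap B(v,r)$.
Hence $(\ell,m_0)$ is known at $v$, and so is $(\ell,m)$ because $m_0<m$.

In particular, a marker $v\in B(0,D'+b)$ of a tight wall $w$ belongs to $\Omega$ as soon as $w$ is known at $v$.\\

\noindent{\bf Step 2.}
{\em If $w$ is tight and $(R,D')$-derivable, then $\Omega$ contains all the markers of $w$ which are within distance $b$ of $H(w)\cap B(0,D')$.}
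It suffices to show that $\Omega$ contains one of these markers.
Indeed, since $H(w)\cap B(0,D')$ is convex, Lemma~\ref{lem:markers} connects any two of them by a sequence of such markers with steps at most $2b+1\leq r$.
When one term of this sequence is in $\Omega$, the wall $w$ is known at the next one, which is thus in $\Omega$ by Step~1.

We now follow the induction of Definition~\ref{def:derivable}.
If $H(w)$ meets $B(0,R)$, then the seed contains a suitable marker.
Otherwise, $w$ splits into two previously derived walls $w'$ and $w''$, with a site $y\in B(0,D')$.
Let $v$ be a marker of $w$ within distance $b$ of $y$.
If $w'$ is loose, it is known at $v$ by Step~1.
If it is tight, it has by induction a marker in $\Omega$ within distance $b$ of $y$, and it is again known at $v$.
The same holds for $w''$.
Since the inequalities of $w'$ and $w''$ imply that of $w$, the wall $w$ is known at $v$, and $v\in\Omega$.\\

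\noindent{\bf Step 3.}
{\em Each deep vertex $v$ of $B(0,D+1)$ is in $\Omega$.}
Its loose walls are known at $v$ by Step~1.
Let $w$ be a tight wall of $v$.
Its trace has a point $x$ within distance $b$ of $v$, hence in $B(0,D+1+b)$.
By the second point of Proposition~\ref{prop:derivable}, $w$ is $(R,D')$-derivable.
By Step~2, it has a marker in $\Omega$ within distance $b$ of $x$, so it is known at $v$.
Thus $v\in\Omega$.\\

This completes the induction, and Steps~1 and 2 therefore hold for arbitrarily large $D$.
Let $v$ be a vertex whose walls all have slack at least $C/R$.
For $D$ large enough, these walls are derivable by the first point of Proposition~\ref{prop:derivable}.
The argument of Step~3 then gives $v\in\Omega$.

Finally, consider a ball of radius $\rho\geq R$ centered on $T$, and a form $\ell\in\LL$.
If a vertex of this ball has a wall $(\ell,m)$ of slack less than $C/R$, then $m$ lies in a fixed interval of length $C/R$ and $\bar m$ in a fixed interval of length $O(\rho)$.
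By Lemma~\ref{lem:box}, there are $O(\rho/R)$ such walls.
Each is a wall of $O(\rho^{d-1})$ vertices of the ball, since these are within distance $b$ of its trace.
The ball contains of the order of $\rho^d$ vertices, whence the result.
\end{proof}

\noindent The results stated in the introduction now follow.

\paragraph{Proof of Theorem~\ref{th:main}.}
The first condition implies the second one by Proposition~\ref{prop:rules}.
A plane without short relation is not defined over $\Q$, so the second condition implies the third one by Proposition~\ref{prop:deformation}.
Proposition~\ref{prop:growth} shows that the third condition implies the first one, with the claimed bound.
\hfill$\square$

\paragraph{Proof of Theorem~\ref{th:plane}.}
Let $E_J$ denote the projection of $E$ onto a set $J$ of four coordinates.
Assume first that $E$ is quadratic.
A short relation with indices in $J$ would vanish on $E_J$ and on its conjugate.
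These two planes would lie in a hyperplane of $\R^J$, and their intersection would be a non-zero rational subspace of $E_J$.
There is thus no short relation, and Theorem~\ref{th:main} applies to $E$.
In particular, $E$ grows if it has an irrational cross-ratio.

Conversely, assume that $E$ grows or admits strong local rules.
In both cases it admits weak local rules.
Since $E$ is not rational, Proposition~\ref{prop:deformation} gives an irrational cross-ratio.
It remains to show that $E$ is quadratic.

Fix $J$ and let $\ell_1,\ldots,\ell_4$ be the forms $\ell_I$ with $I\subset J$.
By Proposition~\ref{prop:subperiods}, each $\ell_a$ lies in a rational two-dimensional space $U_a$ of forms on $\R^J$.
These spaces are pairwise complementary.
Otherwise, two of the forms would indeed vanish on a same non-zero rational vector, which would belong to $E_J$.
In suitable rational coordinates, the space of forms is thus $\R^2\times\R^2$, the spaces $U_1$ and $U_2$ are its two factors, $U_3$ is the diagonal and $U_4$ is the graph of a rational matrix $Q$.
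Since the four forms span a space of dimension two, they are proportional to
$$
(u,0),\qquad(0,u),\qquad(u,u),\qquad(u,\chi u),
$$
where $Qu=\chi u$.
Hence, if one of them is defined over some field (up to a factor), so are the three others.
Moreover, $\chi$ is the ratio of the multipliers of the two moves from the support of $\ell_1$ to that of $\ell_2$.
As computed in Lemma~\ref{lem:cycle}, it is up to sign a cross-ratio with indices in $J$.

Choose $J$ such that $\chi$ is irrational.
Then $K=\Q(\chi)$ is quadratic, $\chi$ is a simple eigenvalue of $Q$, and $u$ can be taken in $K^2$.
Any other set of four indices is reached from $J$ by changing one index at a time, and two consecutive sets share a form $\ell_I$.
All the forms of $\LL$ are therefore defined over $K$ up to a factor, and so is their common kernel $E$.

Last, B\'edaride and Fernique proved in \cite{octagonal} that a $2$-plane of $\R^4$ which admits weak local rules is defined over a field of degree at most two.
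The claim for $n=4$ thus follows from Theorem~\ref{th:main} and Proposition~\ref{prop:rules}.
\hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:symmetric}.}
The $N$-fold slope is spanned by the real and imaginary parts of $(e^{\mathrm{i}k\theta})_{0\leq k<N/2}$, where $\theta=2\pi/N$.
The icosahedral slope is spanned by the columns of the $6\times 3$ matrix whose rows are the cyclic permutations of $(\pm1,\varphi,0)$, where $\varphi$ is the golden ratio.

No non-zero rational form vanishes on the icosahedral slope, and only the multiples of $x_1-x_2+x_3-x_4+x_5$ vanish on the $10$-fold one.
There is thus no short relation.
In both cases, the Grassmann coordinates take two absolute values, whose ratio is $\varphi$.
Both slopes are thus quadratic, and their cross-ratios are powers of $\varphi$ up to sign.
Since $\chi$ and $1-\chi$ cannot both be $\pm1$, one of them is irrational, and Theorem~\ref{th:main} applies.

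For $N=4p$, the slope is a rescaling of a plane defined over $\Q(\cos^2\theta)$, while $G_{13}/G_{12}=2\cos\theta$ is not in this field (\cite{BF}, Prop.~2 and Lem.~1).
By Proposition~\ref{prop:deformation}, any seed only yields a set of density zero.
For $N\geq 14$, the coefficients of $\ell_{\{1,2,4\}}$ are, up to signs and a common factor, $1$, $2\cos\theta$ and $4\cos^2\theta-1$.
As $\cos\theta$ has degree at least three, this form has no subperiod, and Proposition~\ref{prop:subperiods} applies.
\hfill$\square$\\

We end with the Penrose tilings, for which $\pi$ is not one-to-one on $\Z^5$.
The point $\pi v$ determines the index $v_1-v_2+v_3-v_4+v_5$ only modulo $5$, but in a Penrose tiling this index takes exactly four consecutive values \cite{debruijn}.
Take $\eta$ small, then $r$ and $R$ large.
By repetitivity, each set $\Omega\cap B(v,r)$ used in the proof of Proposition~\ref{prop:growth} then contains deep vertices of all four indices.
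A Penrose tiling which contains the projection of this set thus has a lift which contains the set itself.
The conclusion of Proposition~\ref{prop:growth} therefore also holds when the procedure is run in the plane, with the atlas of the Penrose tilings.

\begin{thebibliography}{99}

\bibitem{BG} M.~Baake, U.~Grimm, {\em Aperiodic Order, Vol.~1}, Cambridge University Press, 2013.

\bibitem{periodicities} N.~B\'edaride, Th.~Fernique, {\em When periodicities enforce aperiodicity}, Comm. Math. Phys. {\bf 335} (2015). arXiv:1309.3686.

\bibitem{BF} N.~B\'edaride, Th.~Fernique, {\em No weak local rules for the $4p$-fold tilings}, Discrete Comput. Geom. {\bf 54} (2015). arXiv:1409.0215.

\bibitem{octagonal} N.~B\'edaride, Th.~Fernique, {\em Weak local rules for planar octagonal tilings}, Israel J. Math. {\bf 222} (2017). arXiv:1512.04679.

\bibitem{patterns} N.~B\'edaride, Th.~Fernique, {\em Canonical projection tilings defined by patterns}, Geom. Dedicata {\bf 208} (2020). arXiv:1812.06863.

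\bibitem{debruijn} N.~G.~de Bruijn, {\em Algebraic theory of Penrose's non-periodic tilings of the plane}, Indag. Math. {\bf 43} (1981).

\bibitem{burkov} S.~E.~Burkov, {\em Absence of weak local rules for the planar quasicrystalline tiling with the $8$-fold rotational symmetry}, Comm. Math. Phys. {\bf 119} (1988).

\bibitem{DS} S.~Dworkin, J.-I.~Shieh, {\em Deceptions in quasicrystal growth}, Comm. Math. Phys. {\bf 168} (1995).

\bibitem{FG} Th.~Fernique, I.~Galanov, {\em Local growth of planar rhombus tilings}, J. Phys.: Conf. Ser. {\bf 2461} (2023).

\bibitem{galanov} I.~Galanov, {\em On self-assembly of aperiodic tilings}, PhD thesis, Universit\'e Paris 13, 2019.

\bibitem{HSS} C.~T.~Hann, J.~E.~S.~Socolar, P.~J.~Steinhardt, {\em Local growth of icosahedral quasicrystalline tilings}, Phys. Rev. B {\bf 94} (2016).

\bibitem{katz} A.~Katz, {\em Theory of matching rules for the $3$-dimensional Penrose tilings}, Comm. Math. Phys. {\bf 118} (1988).

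\bibitem{levitov} L.~S.~Levitov, {\em Local rules for quasicrystals}, Comm. Math. Phys. {\bf 119} (1988).

\bibitem{OSDS} G.~Y.~Onoda, P.~J.~Steinhardt, D.~P.~DiVincenzo, J.~E.~S.~Socolar, {\em Growing perfect quasicrystals}, Phys. Rev. Lett. {\bf 60} (1988).

\bibitem{penrose} R.~Penrose, {\em Tilings and quasi-crystals: a non-local growth problem?}, in Introduction to the Mathematics of Quasicrystals, Academic Press, 1989.

\bibitem{socolar} J.~E.~S.~Socolar, {\em Weak matching rules for quasicrystals}, Comm. Math. Phys. {\bf 129} (1990).

\bibitem{socolar2} J.~E.~S.~Socolar, {\em Growth rules for quasicrystals}, in Quasicrystals: The State of the Art, World Scientific, 1991.

\end{thebibliography}

\end{document}
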